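# All Lusztig sheaves from one resolution of Graham's variety, and the rigidity of semismall maps to the nilpotent cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Russell proved that in type $A$ every simple equivariant perverse sheaf on the nilpotent cone is a summand of the direct image of the constant sheaf on Graham's variety. In most other types this fails. We show that it holds in every type for a suitable equivariant resolution of Graham's variety. We also classify all equivariant semismall maps onto nilpotent orbit closures. The classification shows that Graham's variety is universal among irreducible equivariant semismall covers of the nilpotent cone, so semismallness must be given up outside types $A_r,B_2,B_3,D_4,D_6$. Finally, we determine which sheaves can be obtained compatibly with dilations. There is an obstruction, and it first appears for $\mathrm{Spin}_{10}$.

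## 1. Introduction

Let $G$ be a simply connected semisimple complex group with centre $Z$ and nilpotent cone $\mathcal N$, and put $n=\dim\mathcal N$. Sheaves have complex coefficients, and $f_*$ is the derived direct image. A *simple sheaf* is a simple $G$-equivariant perverse sheaf $IC(O,\mathcal E)$ on $\mathcal N$. Here $O=Gx$ is an orbit, and $\mathcal E$ corresponds to an irreducible representation $\mathcal E_x$ of $A(x)=G^x/(G^x)^\circ$.

Lusztig [Lu] partitioned the simple sheaves into series, indexed by conjugacy classes of cuspidal data $c=(L,C,\mathcal L)$. Such a datum consists of a Levi subgroup $L$, a nilpotent $L$-orbit $C$, and a cuspidal local system $\mathcal L$ on $C$. The series of $c$ is the set of simple summands of the *Lusztig sheaf*
$$\mathbb A_c=\operatorname{Ind}_L^G IC(C,\mathcal L).$$

### 1.1. Previous results

The Springer resolution $\widetilde{\mathcal N}\to\mathcal N$ produces only the series in which $L$ is a torus [BM]. Graham [Gr] constructed a rationally smooth finite cover $\widetilde{\mathcal M}$ of $\widetilde{\mathcal N}$. The map $\psi:\widetilde{\mathcal M}\to\mathcal N$ is semismall, and over the regular orbit it is the universal cover.

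Russell [Ru] proved that in type $A$ every simple sheaf is a summand of $\psi_*\mathbb C[n]$. Graham, Precup and Russell [GPR1] then showed that in type $A$ this complex is $\bigoplus_c\mathbb A_c$. The best result in general type is their recent theorem [GPR2, Theorem 1.1]:
$$\psi_*\mathbb C_{\widetilde{\mathcal M}}[n]\;\cong\bigoplus_{c=(L,C,\mathcal L),\ C\text{ regular in }\mathfrak l}\mathbb A_c. \tag{1}$$
They also show that (1) contains every $IC(O,\mathcal E)$ for which $O$ meets the regular orbit of a Levi subalgebra. The series with $C$ non-regular are all missed. These include the cuspidal sheaves of all five exceptional groups.

### 1.2. New results

Our first theorem extends Russell's conclusion to every type.

**Theorem A.** *For every $G$ there are a smooth irreducible $G$-variety $\mathcal X$ and a projective birational $G$-map $\mathcal X\to\widetilde{\mathcal M}$, which is an isomorphism over the regular orbit, with the following property. If $f:\mathcal X\to\mathcal N$ is the composite, then the sum $\bigoplus_c\mathbb A_c$ of all Lusztig sheaves is a direct summand of $f_*\mathbb C_{\mathcal X}[n]$. In particular, every simple sheaf is a direct summand of $f_*\mathbb C_{\mathcal X}[n]$.*

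In general this map is not semismall, and the direct image has further summands, some of them shifted. The next two theorems show that this is unavoidable.

A proper $G$-map $f:X\to\mathcal N$ with $X$ irreducible is *semismall* if
$$2\dim f^{-1}(x)+\dim Gx\le\dim X\qquad\text{for all }x\in f(X).$$

**Theorem B.** *Let $X$ be a normal irreducible $G$-variety and $f:X\to\mathcal N$ a proper $G$-map, not necessarily surjective. Then $f$ is semismall if and only if it factors as*
$$X\longrightarrow G\times^P(\overline C+\mathfrak u_P)\longrightarrow\mathcal N.$$
*Here $P=LU_P$ is a parabolic subgroup, $C$ is a nilpotent $L$-orbit, the first arrow is a finite surjective $G$-map, and the second is $[g,x]\mapsto gx$.*

Descriptions by parabolic induction were known for symplectic resolutions [Fu1] and for $\mathbb Q$-factorial terminalizations of orbit closures and their covers [Na, Fu2, Lo, Ma]. Theorem B assumes neither crepancy nor projectivity.

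A *model* is an irreducible $G$-variety $X$ with a proper, surjective, generically finite $G$-map $f:X\to\mathcal N$. Put $K_X=f_*IC_X$. This equals $f_*\mathbb C_X[n]$ when $X$ is rationally smooth.

**Theorem C.** *For a model $X$ the following are equivalent:*

1. *$X\to\mathcal N$ is semismall;*
2. *$K_X$ is perverse;*
3. *there is a $G$-map $\widetilde{\mathcal M}\to X$ over $\mathcal N$.*

*A simple sheaf in the series of $(L,C,\mathcal L)$ occurs in $K_X$ for some semismall model if and only if $C$ is regular in $\mathfrak l$. A semismall model yielding all simple sheaves exists if and only if every simple factor of $G$ has type $A_r$, $B_2$, $B_3$, $D_4$ or $D_6$.*

Graham's variety is also compatible with dilations. Call a model *conical* if it has a $\mathbb C^*$-action $\star$, commuting with $G$, such that $f(t\star w)=t^2f(w)$.

For nilpotent $x$, let $\sigma_x$ be the image of $-1$ under a Jacobson–Morozov homomorphism $SL_2\to G$ for $x$. Its class in $A(x)$ is central. For regular $x$, the element $\sigma_x$ lies in $Z$, and we denote it by $\sigma$. The *sign* of $IC(Gx,\mathcal E)$ is the scalar $\pm1$ by which $\sigma\sigma_x$ acts on $\mathcal E_x$.

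**Theorem D.** *A simple sheaf occurs, up to shift, in $K_X$ for some conical model if and only if its sign is $+1$. The variety $\mathcal X$ of Theorem A can be chosen conical if and only if $G$ has no simple factor $\mathrm{Spin}_m$ with*
$$m\in\{10,15,21,28\}+4\mathbb Z_{\ge0}.$$

Formula (1) is used only for the last two assertions of Theorem C.

## 2. Preliminaries

Sections 2 and 3 apply to any connected semisimple group $G$. Fix a Borel subgroup $B=TU$, with $\mathfrak u=\operatorname{Lie}U$ and simple roots $\Delta$. Let $2\rho^\vee$ be the sum of the positive coroots, so that $\sigma=(2\rho^\vee)(-1)$. Let $e$ be a sum of nonzero simple root vectors, one for each simple root, and put $\Omega=G/(G^e)^\circ$.

### 2.1. Models

In a model, the preimage of the regular orbit is irreducible and all its orbits have dimension $n$. It is therefore a single orbit, and it is covered by $\Omega$.

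We use the decomposition theorem, also in its equivariant form, and the relative hard Lefschetz theorem [BBD, BL]. A $G$-map $g:X'\to X$ of models over $\mathcal N$ is proper and restricts to a finite covering of dense orbits. So $IC_X$ is a summand of $g_*IC_{X'}$, and
$$K_X\text{ is a direct summand of }K_{X'}. \tag{2}$$

A model is *projective* if its map to $\mathcal N$ is projective. Any variety with an algebraic group action has an equivariant resolution of singularities by a projective morphism [Ko, 3.9.1 and 3.36].

### 2.2. Graham's varieties

The space $V_{ad}=\mathfrak u/[\mathfrak u,\mathfrak u]$ is the affine toric variety for $T/Z$ defined by the dominant cone. Let $V$ be the toric variety for $T$ defined by the same cone, so that $V/Z=V_{ad}$. For a projective birational toric map $V'\to V$, let $B$ act on $V'$ through $T$. Following [Gr], put
$$M(V')=G\times^B(V'\times_{V_{ad}}\mathfrak u),\qquad \widetilde{\mathcal M}=M(V).$$

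As a variety, $V'\times_{V_{ad}}\mathfrak u\cong V'\times[\mathfrak u,\mathfrak u]$. Thus $M(V')$ is a normal projective model with dense orbit $\Omega$, and it is smooth if $V'$ is. It is conical for the action
$$t\star[g,(v,\xi)]=[g,((2\rho^\vee)(t)v,\;t^2\xi)]. \tag{3}$$

### 2.3. Induction

For a parabolic $P=LU_P$, put $\widetilde{\mathcal N}^P=G\times^P(\mathcal N_L+\mathfrak u_P)$. The functor $\operatorname{Ind}_L^G$ pulls an equivariant complex back from $\mathcal N_L$ to $\mathcal N_L+\mathfrak u_P$, passes to the corresponding complex on $\widetilde{\mathcal N}^P$, shifts by $2\dim\mathfrak u_P$, and pushes forward to $\mathcal N$.

We use the following results of Lusztig [Lu].

* Each $\mathbb A_c$ is a semisimple perverse sheaf, and each simple sheaf occurs in exactly one $\mathbb A_c$.
* The orbit $C$ of a cuspidal datum is distinguished in $\mathfrak l$.
* For any nilpotent $G$-orbit $O$ and any nilpotent $L$-orbit $C$, [Lu, Proposition 1.2] gives
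$$\dim\big(O\cap(C+\mathfrak u_P)\big)\le\tfrac12(\dim O+\dim C). \tag{4}$$

## 3. Proof of Theorem A

We first show that a point with small stabilizer in a model produces many summands after blowing up. We then construct such points over distinguished orbits, and finally induce from Levi subgroups.

### 3.1. Two blow-up lemmas

**Lemma 3.1.** *Let $X$ be a projective model, and let $w\in X$ lie over a non-regular element $x$. Put $O=Gx$, and let $H$ be the image of the stabilizer $G^w$ in $A(x)$. There is a smooth projective model $X'$ such that $IC(O,\mathcal E)$ is a summand of $K_{X'}$ whenever $\mathcal E_x$ has a nonzero $H$-fixed vector. If $X$ is conical and $Gw$ is $\mathbb C^*$-stable, then $X'$ can be chosen conical.*

*Proof.* Blow up $X$ along $\overline{Gw}$ and resolve equivariantly, using $G\times\mathbb C^*$ in the conical case. This gives maps $\pi:X'\to X$ and $f':X'\to\mathcal N$. Since $X'$ is irreducible,
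$$\dim f'^{-1}(x')\le n-1-\dim Gx'\qquad\text{for non-regular }x'. \tag{5}$$

Put $\Phi=f'^{-1}(x)$ and $k=n-1-\dim O$. The set $\pi^{-1}(\overline{Gw})$ is the support of a Cartier divisor. So its nonempty open subset $\pi^{-1}(Gw)$ has pure dimension $n-1$, and $\Phi\cap\pi^{-1}(Gw)$ has pure dimension $k$. By (5), $\dim\Phi=k$.

The set $\Phi\cap\pi^{-1}(Gw)$ maps $G^x$-equivariantly onto $G^x/G^w$, and hence onto $A(x)/H$. Now $H^{2k}(\Phi)$ is the permutation representation of $A(x)$ on the $k$-dimensional components of $\Phi$. It therefore contains $\mathbb C[A(x)/H]$, and hence $\mathcal E_x$. (Permutations of fibre components are used in the same way in [Ru].)

By the decomposition theorem, $K_{X'}$ has a summand $IC(O',\mathcal E')[-j]$ such that $\mathcal E$ occurs in
$$\mathcal H^{2k-n-j}\big(IC(O',\mathcal E')\big)\big|_O.$$
Put $j_0=2k-n+\dim O=n-2-\dim O$. This is a nonnegative even integer.

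Suppose $O'\ne O$. Then $\dim O'>\dim O$, and the support condition for intersection cohomology gives $2k-n-j<-\dim O$. That is, $j>j_0$. On the other hand, the stalk of the summand at $x'\in O'$ gives
$$j-\dim O'\le 2\dim f'^{-1}(x')-n.$$
If $O'$ is regular, this says $j\le0$. Otherwise (5) gives $j\le n-2-\dim O'<j_0$. Both contradict $j>j_0$.

Hence $(O',\mathcal E',j)=(O,\mathcal E,j_0)$, so $IC(O,\mathcal E)$ occurs in ${}^pH^{j_0}K_{X'}$. Since $j_0$ is even, the hard Lefschetz isomorphism ${}^pH^{-j_0}K_{X'}\to{}^pH^{j_0}K_{X'}$ factors through ${}^pH^0K_{X'}$. Thus $IC(O,\mathcal E)$ occurs in ${}^pH^0K_{X'}$, which is a semisimple summand of $K_{X'}$. ∎

**Lemma 3.2.** *Let $X$ be a smooth projective model and $W\subset X$ a smooth locally closed $G$-stable subvariety. Let $w\in W$, and suppose $W$ has a $G$-invariant regular function $y$ with $y(w)=0$ and $dy_w\ne0$. Then for every $\nu\in T_wX/T_wW$ there are a projective model $X'\to X$ and a point $w'$ over $w$ whose stabilizer is the stabilizer of $\nu$ in $G^w$.*

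*Proof.* Let $X'$ be the blow-up of $X$ along the scheme-theoretic closure of the $G$-stable subscheme $\{y^2=0\}$ of $W$.

Work in the local ring of $X$ at $w$, with maximal ideal $\mathfrak m$. Let $I=(z_1,\dots,z_a)$ be the ideal of $W$, where $a$ is its codimension, and let $\tilde y$ lift $y$. The ideal of the centre is $J=(z_1,\dots,z_a,\tilde y^2)$. These generators form a regular sequence. So they give a basis of $J/\mathfrak mJ$, and the fibre of $X'$ over $w$ is the space of lines in $(J/\mathfrak mJ)^*$.

The $z_i$ span a $G^w$-submodule isomorphic to $I/\mathfrak mI$. For $g\in G^w$ we have $g^*\tilde y-\tilde y\in I$, and hence
$$g^*\tilde y^2-\tilde y^2=(g^*\tilde y-\tilde y)(g^*\tilde y+\tilde y)\in\mathfrak mJ.$$
The fibre is therefore $\mathbb P\big((T_wX/T_wW)\oplus\mathbb C\big)$, with $G^w$ acting trivially on $\mathbb C$. Take $w'=[\nu:1]$. ∎

### 3.2. Distinguished orbits

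**Proposition 3.3.** *Let $O$ be a distinguished non-regular orbit.*

*(a) There are a smooth conical projective model $X$ and a point $w\in X$ over some $x\in O$ such that $Gw$ is $\mathbb C^*$-stable and $G^w=\langle\sigma\sigma_x\rangle\times(G^x)^\circ$.*

*(b) There are a projective model $X'$ and a point $w'\in X'$ over $x$ with $G^{w'}\subset(G^x)^\circ$.*

*Proof.* Let $\lambda$ be the dominant cocharacter given by the weighted Dynkin diagram of $O$, with grading $\mathfrak g=\bigoplus\mathfrak g(i)$. Put $L_0=Z_G(\lambda)$ and $B_0=B\cap L_0$. We use these standard facts about distinguished orbits [CM, §§3.7, 4.1, 8.2].

* Every label $\langle\alpha,\lambda\rangle$ with $\alpha\in\Delta$ is $0$ or $2$, and $\dim\mathfrak g(2)=\dim L_0$.
* The group $L_0$ has a dense orbit in $\mathfrak g(2)$. For $x$ in this orbit, $x\in O$ and $\sigma_x=\lambda(-1)$.
* For such $x$ we have $G^x=L_0^x\ltimes(G^x)^\circ$, with $L_0^x$ finite and $(G^x)^\circ\subset U$.

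The set $\Delta_0$ of simple roots with label $0$ is nonempty, because $O$ is not regular.

*Choice of $x$.* Fix $x_0$ in the dense $L_0$-orbit. Suppose $r\in L_0^{x_0}$ acts trivially on $L_0/B_0$. Then $r$ is central in $L_0$, so it lies in $T$ and fixes $L_0x_0$ pointwise. Thus it acts trivially on $\mathfrak g(0)$ and $\mathfrak g(2)$. These contain all simple root spaces, so $r\in Z$.

The finite group $L_0^{x_0}/Z$ therefore acts faithfully, and hence generically freely, on $L_0/B_0$. Taking $x=l^{-1}x_0$ for general $l\in L_0$, we get $L_0^x\cap B=Z$. So for general $x\in\mathfrak g(2)$,
$$B\cap G^x=Z\times(G^x)^\circ. \tag{6}$$

The group $B$ acts on $\mathfrak g(2)=\mathfrak g(\ge2)/\mathfrak g(\ge4)$ through $B_0$, and $\dim B_0<\dim\mathfrak g(2)$. So it has no dense orbit. By Rosenlicht's theorem there is a nonconstant $B$-invariant rational function $\varphi$ on $\mathfrak g(2)$.

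Choose $x$ in the dense $L_0$-orbit general enough that (6) holds, that $\varphi$ is regular at $x$ with $d\varphi_x\ne0$, and that the root coordinate $x_\alpha$ is nonzero for every $\alpha\in\Delta\setminus\Delta_0$.

*Proof of (a).* Put $\tau=2\rho^\vee-\lambda$ and $z=\tau(-1)=\sigma\sigma_x$. The cocharacter $\tau$ has label $2$ on $\Delta_0$ and $0$ elsewhere. Hence it is dominant and nonzero, and
$$Z\cap\tau(\mathbb C^*)=\langle z\rangle.$$

By star subdivisions [CLS, §11.1], choose a projective toric resolution $V'\to V$ whose fan contains the ray through $\tau$. The $T$-orbit $D\subset V'$ attached to this ray is $T/\tau(\mathbb C^*)$. It maps onto the $T$-orbit
$$D_{ad}=\{\xi\in V_{ad}:\ \xi_\alpha=0\iff\alpha\in\Delta_0\}.$$
The image of $x$ in $V_{ad}$ lies in $D_{ad}$. Choose $v\in D$ above it, and put $X=M(V')$ and $w=[1,(v,x)]$.

The group $G^w$ is the stabilizer of $v$ in $B\cap G^x$. Since $U$ acts trivially on $V'$, (6) gives $G^w=\langle z\rangle\times(G^x)^\circ$. Moreover $\tau(t)v=v$ and $\lambda(t)x=t^2x$, so (3) gives $t\star w=\lambda(t)w$. Thus $Gw$ is $\mathbb C^*$-stable.

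*Proof of (b).* By (a) we may assume $z\ne1$. Pull $\varphi$ back to $\mathfrak g(\ge2)$. Let $\mathfrak w\subset\mathfrak g(\ge2)$ be the $B$-stable open set where $\varphi$ is regular and $\xi_\alpha\ne0$ for all $\alpha\in\Delta\setminus\Delta_0$. Put
$$W=G\times^B(D\times_{D_{ad}}\mathfrak w)\subset X.$$
The map $D\to D_{ad}$ is smooth. So $W$ is smooth, and $y=\varphi-\varphi(x)$ defines a $G$-invariant function on $W$ with $y(w)=0$ and $dy_w\ne0$.

The central involution $z$ fixes $W$ pointwise. It acts nontrivially on $X$, because $Z$ acts freely on $\Omega$. Having finite order, it acts nontrivially on $T_wX$, and hence on $T_wX/T_wW$.

Apply Lemma 3.2 to a vector $\nu$ not fixed by $z$. The resulting group $G^{w'}$ is a closed subgroup of $\langle z\rangle\times(G^x)^\circ$ that does not contain $z$. Since $(G^x)^\circ$ is unipotent, every element of $z(G^x)^\circ$ has semisimple part $z$. Hence $G^{w'}\subset(G^x)^\circ$. ∎

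**Corollary 3.4.** *If $O$ is distinguished, then every simple sheaf $IC(O,\mathcal E)$ is a summand of $K_X$ for some smooth projective model $X$. If its sign is $+1$, then $X$ can be chosen conical.*

*Proof.* If $O$ is regular, take any smooth $M(V')$. This works because $\Omega\to O$ is a Galois covering with group $A(e)$. Otherwise apply Lemma 3.1 to Proposition 3.3(b), or to Proposition 3.3(a) when the sign is $+1$. ∎

### 3.3. Induction and assembly

Let $c=(L,C,\mathcal L)$ be a cuspidal datum, and let $P$ be a parabolic with Levi factor $L$. The semisimple group $\bar L=L/Z(L)^\circ$ has the same nilpotent orbits and component groups as $L$. Since $C$ is distinguished, Corollary 3.4 gives a smooth projective $\bar L$-model $X_L\to\mathcal N_L$ such that $IC(C,\mathcal L)$ is a summand of $K_{X_L}$.

Let $P$ act on $X_L$ through $\bar L$, and put
$$X_c=G\times^P(X_L\times_{\mathfrak l}\mathfrak p).$$
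This variety is smooth and irreducible of dimension $\dim\mathcal N_L+2\dim\mathfrak u_P=n$, and it maps onto $\widetilde{\mathcal N}^P$. That map is projective, because a power of an ample line bundle on $X_L$ admits an $\bar L$-linearization. So $X_c$ is a smooth projective model. By proper base change,
$$K_{X_c}\cong\operatorname{Ind}_L^GK_{X_L},$$
and this contains $\mathbb A_c$ as a summand.

Choose $G$-maps $\Omega\to X_c$ over $\mathcal N$. Form the fibre product over $\mathcal N$ of $\widetilde{\mathcal M}$ and the finitely many $X_c$. Let $\mathcal X$ be an equivariant projective resolution of the closure of the diagonal image of $\Omega$ in this product.

The map $\mathcal X\to\widetilde{\mathcal M}$ is projective and birational. By equivariance it is an isomorphism over $\Omega$. By (2), every $\mathbb A_c$ is a summand of the semisimple perverse sheaf ${}^pH^0K_{\mathcal X}$. Different $\mathbb A_c$ have no common constituent, so their direct sum is also a summand. This proves Theorem A. ∎

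**Example.** In types $G_2$, $F_4$ and $E_8$ we have $Z=1$, and the Springer resolution misses exactly one simple sheaf, the cuspidal one. Choose $x$ in its orbit as in (6). The point $[1,x]\in\widetilde{\mathcal N}$ has stabilizer $(G^x)^\circ$. By Lemma 3.1, one may take $\mathcal X$ to be a resolution of the blow-up of $\widetilde{\mathcal N}$ along the closure of this one orbit.

## 4. Semismall maps

### 4.1. Two facts about torus actions

Let $\mathbb C^*$ act on an affine variety $Y$, with fixed locus $Y^0$. Let $Y^\pm$ be the closed set of points $y$ for which $\pi_\pm(y)=\lim_{t\to0}t^{\pm1}\cdot y$ exists in $Y$. Put
$$S(Y)=Y^+\times_{Y^0}Y^-.$$

**Lemma 4.1.** *If $Y$ is irreducible and $p\in Y^0$, then $\dim_{(p,p)}S(Y)\ge\dim Y$.*

*Proof.* We use the interpolating family of Drinfeld and Gaitsgory [DG]. Embed $Y$ equivariantly as a closed subvariety of a representation $E_+\oplus E_0\oplus E_-$, decomposed by the signs of the weights. The expressions $t\cdot v_+$ and $t^{-1}\cdot v_-$ are polynomial in $t$ and vanish at $t=0$. So we can define the closed set
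$$\mathcal Y=\{(t,v):\ t\cdot v_++v_0+v_-\in Y,\quad v_++v_0+t^{-1}\cdot v_-\in Y\},$$
where $t$ ranges over $\mathbb C$.

For $t\ne0$ the two conditions are equivalent, and this part of $\mathcal Y$ is isomorphic to $\mathbb C^*\times Y$. Its closure is irreducible of dimension $\dim Y+1$ and contains $(0,p)$. The fibre of this closure over $t=0$ therefore has dimension $\dim Y$ at $(0,p)$. The fibre of $\mathcal Y$ over $t=0$ is $S(Y)$. ∎

**Lemma 4.2.** *Let $T$ act on an affine variety $Y$, let $p\in Y^T$, and let $\mathbb C^*$ act through a cocharacter of $T$. For either sign, if $\pi_\pm^{-1}(p)\ne\{p\}$, then $\pi_\pm^{-1}(p)$ contains a one-dimensional $T$-orbit with $p$ in its closure.*

*Proof.* The quotient $(\pi_\pm^{-1}(p)\setminus\{p\})/\mathbb C^*$ is a nonempty closed subvariety of a weighted projective space. It has a $T$-fixed point. ∎

### 4.2. Fixed loci of a semismall map

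In this subsection $X$ is normal and irreducible of dimension $d$, and $f:X\to\mathcal N$ is a proper semismall $G$-map. Put $F=f^{-1}(0)$.

The fibres over an orbit $O$ have dimension at most $(d-\dim O)/2$. Combining this with (4) gives, for every parabolic $P=LU_P$ and every nilpotent $L$-orbit $C$,
$$\dim f^{-1}(C+\mathfrak u_P)\le\tfrac12(d+\dim C). \tag{7}$$

**Lemma 4.3.** *For any cocharacter $\lambda$ of $T$, every irreducible component $Q$ of the fixed locus $X^\lambda$ satisfies $\dim Q=\dim f(Q)$. In particular, $X^\lambda$ is finite if $\lambda$ is regular.*

*Proof.* Let $L=Z_G(\lambda)$, and let $P^\pm$ be the parabolics defined by $\pm\lambda$. The set $f(Q)\subset\mathcal N_L$ is closed, irreducible and $L$-stable. So $f(Q)=\overline C$ for an $L$-orbit $C$.

By Sumihiro's theorem [Su], there is a $\lambda$-stable affine open set $Y\subset X$ meeting $Q$. By Lemma 4.1, the images of the components of $S(Y)$ of dimension at least $d$ cover $Y^0$. Since $Q\cap Y$ is a component of $Y^0$, one of these images has closure $Q\cap Y$.

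Choose a dense open subset $Q^\circ\subset Q\cap Y\cap f^{-1}(C)$ over which the fibres of $\pi_\pm$ have constant dimensions $d_\pm$. The previous paragraph gives
$$d\le\dim Q+d_++d_-.$$
The map $f$ sends $\pi_\pm^{-1}(Q^\circ)$ into $C+\mathfrak u_{P^\pm}$. So (7) gives
$$\dim Q+d_\pm\le\tfrac12(d+\dim C).$$
Together these three inequalities give $\dim Q\le\dim C$. The reverse inequality is clear. For regular $\lambda$ we have $\mathcal N_L=\{0\}$. ∎

**Lemma 4.4.** *Let $\Gamma\subset X$ be a one-dimensional $T$-orbit whose closure meets $F$.*

*(a) If $\Gamma\subset F$, then $\overline\Gamma$ lies in a single $G$-orbit.*

*(b) Otherwise there is a root $\alpha$ such that $f(\Gamma)\subset\mathfrak g_\alpha\setminus\{0\}$ and the root subgroup $U_\alpha$ fixes $\overline\Gamma$ pointwise.*

*Proof.* A codimension one subtorus $T'\subset T$ fixes $\Gamma$ pointwise. The group $L=Z_G(T')$ has semisimple rank at most one. Choose a cocharacter $\lambda$ of $T'$ with centralizer $L$, and a component $Q$ of $X^\lambda$ containing $\overline\Gamma$.

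By Lemma 4.3, $\dim f(Q)=\dim Q\ge1$. Hence $L$ has exactly two roots $\pm\alpha$, and $Q$ is a surface mapping onto $\mathcal N_L$. Its fibres over the orbit $\mathcal N_L\setminus\{0\}$ are finite. So the connected group $U_{\pm\alpha}$ fixes every point of $Q$ over $\mathfrak g_{\pm\alpha}\setminus\{0\}$.

A $T$-orbit in $\mathcal N_L$ with $0$ in its closure lies in $\mathfrak g_\alpha$ or in $\mathfrak g_{-\alpha}$. This proves (b).

For (a), choose $q\in Q$ over a nonzero point of $\mathfrak g_\alpha$. The curve $\overline{Tq}$ is stable under the Borel subgroup $TU_\alpha$ of $L$. So $L\cdot\overline{Tq}$ is closed. It contains the two-dimensional orbit $Lq$, and hence equals $Q$.

In a suitable coordinate $s$ on $Tq\cong\mathbb C^*$, the map $f$ is $s\mapsto s^kf(q)$ with $k\ge1$. Thus $\overline{Tq}\cap F$ is a single point, the limit as $s\to0$. Consequently $Q\cap F$ is a single $L$-orbit. ∎

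### 4.3. Proof of Theorem B

Suppose $f$ has the stated factorization, so that $\dim X=\dim C+2\dim\mathfrak u_P$. Apply (4) to each $L$-orbit in $\overline C$. This gives $\dim f^{-1}(O)\le\frac12(\dim X+\dim O)$ for every orbit $O$, which is semismallness.

Conversely, suppose $f$ is semismall, and keep the notation of §4.2. Then $f$ is generically finite onto an orbit closure, so $X$ has a dense orbit.

The fibre $F$ is nonempty and complete. It is also connected. Indeed, the middle term of the Stein factorization of $f$ is an affine $G$-variety with a dense orbit, so it has a unique closed orbit. Its points over $0$ are $G$-fixed, so there is only one of them.

Choose a $B$-fixed point $p\in F$. Its stabilizer is a parabolic $P=LU_P$, with $T\subset L$. Let $LU_P^-$ be the opposite parabolic. The local structure theorem [BLV, Théorème 1.4] applies to any projective orbit in a normal $G$-variety. It gives a locally closed, affine, $L$-stable subvariety $Y\ni p$ such that the action map
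$$U_P^-\times Y\longrightarrow X$$
is an open immersion. Call its image $X_0$.

The variety $Y$ is irreducible of dimension $d-\dim\mathfrak u_P$. Also $Y\cap Gp=\{p\}$, because $U_P^-\times(Y\cap Gp)$ is open in $G/P$. Lemma 4.4(a) therefore implies:

$(*)$ No one-dimensional $T$-orbit in $Y\cap F$ has $p$ in its closure.

**Step 1: $F=Gp$ and $X=GY$.** Let $Y'$ be an irreducible component of $Y\cap F$ through $p$, and let $\mathbb C^*$ act on it by a regular cocharacter. Its fixed locus is finite by Lemma 4.3. So near $(p,p)$ the variety $S(Y')$ is $\pi_+^{-1}(p)\times\pi_-^{-1}(p)$. This is a point by $(*)$ and Lemma 4.2. Lemma 4.1 now gives $Y'=\{p\}$.

Thus $U_P^-p$ is open in $F$. The orbit $Gp$ is then open and closed in the connected set $F$, so $F=Gp$.

The complement of $GX_0=GY$ is closed, $G$-stable and disjoint from $F$. Its image is a closed $G$-stable subset of $\mathcal N$ not containing $0$, and is therefore empty.

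**Step 2: $X\cong G\times^PY$.** Choose a cocharacter $\lambda$ of $T$ with weight zero on $\mathfrak l$ and positive weights on $\mathfrak u_P$. From now on $\mathbb C^*$ acts on $Y$ through $\lambda$.

We claim that $\pi_-^{-1}(p)=\{p\}$. Otherwise Lemma 4.2 gives a one-dimensional $T$-orbit $\Gamma\subset\pi_-^{-1}(p)$, and $\Gamma\not\subset F$ by $(*)$. Let $\alpha$ be the root given by Lemma 4.4(b). Since $\lambda(t)^{-1}$ contracts $f(\Gamma)$ to $0$ as $t\to0$, we have $\langle\alpha,\lambda\rangle<0$. But $U_\alpha$ fixes $p$, so $U_\alpha\subset P$. This is a contradiction.

The fibre of $S(Y)\to Y^+$ over $p$ is therefore a single point. By Lemma 4.1,
$$\dim Y\le\dim_{(p,p)}S(Y)\le\dim Y^+,$$
so $Y=Y^+$.

It follows that
$$Y=\{w\in X:\ \lim_{t\to0}\lambda(t)w\text{ exists and lies in }X_0\}.$$
Indeed, any $w$ in the right-hand side lies in the $\lambda$-stable open set $X_0$, and $(u,y)\in U_P^-\times Y$ has a limit there exactly when $u=1$. This description shows that $Y$ is $P$-stable, since $\lim_{t\to0}\lambda(t)g\lambda(t)^{-1}\in L$ for $g\in P$.

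The map $G\times^PY\to X$ is surjective by Step 1. It is an open immersion on every translate of $U_P^-\times Y$, so it is birational and quasi-finite. By Zariski's main theorem it is an isomorphism.

In particular $Y$ is closed in $X$. So $f|_Y$ is a proper map of affine varieties, and hence is finite.

**Step 3: the image of $Y$.** The set $Y^0=\pi_+(Y)$ is closed, irreducible and $L$-stable. So $f(Y^0)=\overline C$ for a nilpotent $L$-orbit $C$. Since $Y=Y^+$, we have $f(Y)\subset\overline C+\mathfrak u_P$.

The set $U_P^-\cdot(Y^0\cap f^{-1}(C))$ has dimension $\dim\mathfrak u_P+\dim C$ and maps into $C+\mathfrak u_P^-$. Applying (7) to the opposite parabolic gives $d\ge2\dim\mathfrak u_P+\dim C$. Hence
$$\dim Y\ge\dim(\overline C+\mathfrak u_P).$$
The finite map $Y\to\overline C+\mathfrak u_P$ is therefore surjective. Applying $G\times^P(-)$ gives the required factorization. ∎

### 4.4. The equivalences in Theorem C

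*Condition 1 implies condition 3.* We may replace $X$ by its normalization. Apply Theorem B with $P\supset B$. Since $\dim X=n$, we have $\overline C=\mathcal N_L$, so $X$ is finite over $\widetilde{\mathcal N}^P$.

The variety $\widetilde{\mathcal M}$ also maps to $\widetilde{\mathcal N}^P$, and $\widetilde{\mathcal N}^P\to\mathcal N$ is bijective over the regular orbit. So a $G$-map $\Omega\to X$ over $\mathcal N$ is automatically a map over $\widetilde{\mathcal N}^P$. The closure of its graph in $\widetilde{\mathcal M}\times_{\widetilde{\mathcal N}^P}X$ is finite and birational over the normal variety $\widetilde{\mathcal M}$. It is therefore the graph of a morphism.

*Condition 3 implies condition 2.* The complex $K_{\widetilde{\mathcal M}}$ is perverse, because $\widetilde{\mathcal M}$ is rationally smooth and $\psi$ is semismall. Apply (2).

*Condition 2 implies condition 1.* Let $\pi:X'\to X$ be a resolution. Then $\pi_*\mathbb C_{X'}$ is the direct sum of $IC_X[-n]$ and a complex with smaller support. The adjunction map $\mathbb C_X\to\pi_*\mathbb C_{X'}$ spans the one-dimensional space $\operatorname{Hom}(\mathbb C_X,\pi_*\mathbb C_{X'})=H^0(X')$. It is generically nonzero, so it factors through the summand $IC_X[-n]$.

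Let $\Phi=f^{-1}(x)$ have dimension $k$. The pullback $H^{2k}(\Phi)\to H^{2k}(\pi^{-1}\Phi)$ is nonzero, since some $k$-dimensional closed subvariety of $\pi^{-1}\Phi$ maps onto a $k$-dimensional component of $\Phi$. This pullback factors through $\mathcal H^{2k-n}_x(K_X)$. Perversity now gives $2k-n\le-\dim Gx$.

The second assertion of Theorem C follows from these equivalences, (1) and (2). The list of types is obtained in §5.2.

## 5. Conical models and the lists of groups

### 5.1. The sign criterion

Let $\widehat G=G\times\mathbb C^*$ act on $\mathcal N$ by $(g,t)x=t^2gx$. If $\lambda_x$ is a Jacobson–Morozov cocharacter for $x$, then
$$\widehat G^x=G^x\rtimes\{(\lambda_x(t)^{-1},t):t\in\mathbb C^*\}.$$
This group has component group $A(x)$. So every simple sheaf has a unique $\widehat G$-equivariant structure.

The central element $\zeta=(\sigma,-1)$ acts trivially on $\mathcal N$, and
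$$\zeta=(\sigma\sigma_x,1)\cdot(\lambda_x(-1)^{-1},-1).$$
Hence $\zeta$ acts on each simple sheaf by its sign.

**Necessity.** Let $X$ be a conical model. The connected group $\{(\lambda_e(t)^{-1},t)\}$ contains $\zeta$ and fixes the finite set $f^{-1}(e)$ pointwise. Being central, $\zeta$ acts trivially on the dense orbit of $X$, and hence on $X$. It therefore acts trivially on $IC_X$, on $K_X$, and on each ${}^pH^jK_X$. So every simple sheaf occurring in $K_X$ has sign $+1$.

**The sign is constant on each series.** Let $c=(L,C,\mathcal L)$ with $L$ standard, and put $\sigma^L=(2\rho_L^\vee)(-1)$. The cocharacter $2\rho^\vee-2\rho_L^\vee$ takes values in $Z(L)^\circ$. So $\sigma$ and $\sigma^L$ have the same image in $\bar L$.

It follows that $\zeta$ acts on $IC(C,\mathcal L)$ by the sign of this sheaf for the group $\bar L$. Call that sign $\varepsilon(c)$. The maps defining $\operatorname{Ind}_L^G$ commute with dilations, and $\zeta$ acts trivially on all the spaces involved. So $\zeta$ acts on $\mathbb A_c$ by $\varepsilon(c)$.

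**Sufficiency.** If $\varepsilon(c)=1$, Corollary 3.4 lets us choose $X_L$ conical in §3.3. Then $X_c$ is conical too. Carry out the assembly of §3.3 using only these $c$.

The fibre product is finite over the regular orbit. So the closure of the diagonal image of $\Omega$ is an irreducible component of it, and is $\mathbb C^*$-stable. Resolving $\widehat G$-equivariantly gives a conical $\mathcal X$ such that $K_{\mathcal X}$ contains $\bigoplus_{\varepsilon(c)=1}\mathbb A_c$.

This proves the first assertion of Theorem D. It also shows that the variety in Theorem A can be chosen conical exactly when $\varepsilon(c)=1$ for all $c$.

### 5.2. The lists

It remains to decide when every cuspidal datum has $C$ regular, and when every cuspidal datum has sign $+1$. Cuspidal data of a product are products, and signs multiply. So we may assume $G$ is simple.

We use the classification of cuspidal data in [Lu, §§10–15] and [LS]. The sign $\varepsilon(c)$ is the scalar by which $\sigma^L\sigma_x$ acts on $\mathcal L_x$, for $x\in C$. Since distinguished orbits are even, this element is central in $L$, and it has order at most two. Simple factors of $L$ in which $x$ is regular contribute nothing to it.

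**Type $A$.** Every $C$ is regular, so all signs are $+1$.

**The group $\mathrm{Sp}_{2r}$.** The data are indexed by $k\ge0$ with $k(k+1)\le2r$. Here $[\mathfrak l,\mathfrak l]=\mathfrak{sp}_{k(k+1)}$, and $C$ has Jordan type $(2k,\dots,4,2)$. So a non-regular $C$ exists exactly when $r\ge3$.

All parts are even, so $\sigma_x=\sigma^L=-1$ in $\mathrm{Sp}_{k(k+1)}$. All signs are $+1$.

**Exceptional groups.** The data with $L\ne G$ have $C$ regular. Each exceptional group also has data with $L=G$. They lie on the non-regular orbits $G_2(a_1)$, $F_4(a_3)$, $E_6(a_3)$, $E_7(a_5)$ and $E_8(a_7)$.

Except in type $E_7$, the centre has odd order, so $\sigma\sigma_x=1$. In Bourbaki's numbering, $E_7(a_5)$ has label $2$ at $\alpha_4,\alpha_7$ and label $0$ elsewhere. The weight
$$\varpi_7=\tfrac12(2\alpha_1+3\alpha_2+4\alpha_3+6\alpha_4+5\alpha_5+4\alpha_6+3\alpha_7)$$
is faithful on $Z$, and $\langle\varpi_7,2\rho^\vee-\lambda_x\rangle=18$. So again $\sigma\sigma_x=1$. All signs are $+1$.

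**The group $\mathrm{Spin}_m$, $m\ge7$.** Let $\kappa$ generate the kernel of $\mathrm{Spin}_m\to\mathrm{SO}_m$. There are two families of data.

*(i) The element $\kappa$ acts trivially.* Then $[\mathfrak l,\mathfrak l]=\mathfrak{so}_{k^2}$, where $k\ge0$, $k^2\le m$ and $k\equiv m\pmod2$. The orbit has type $(2k-1,\dots,3,1)$, which is non-regular exactly when $k\ge3$. All parts are odd, so $\sigma_x,\sigma^L\in\{1,\kappa\}$ and the sign is $+1$.

*(ii) The element $\kappa$ acts by $-1$.* Then $[\mathfrak l,\mathfrak l]=\mathfrak{so}_l\oplus\mathfrak{sl}_2^{\oplus a}$, where $k,a\ge0$, $l=k(k+1)/2$ and $m=l+4a$. The orbit is regular in each $\mathfrak{sl}_2$ and has type $(2k-1,2k-5,\dots)$ in $\mathfrak{so}_l$. It is non-regular exactly when $k\ge4$.

Thus a non-regular $C$ exists exactly for odd $m\ge9$, for even $m\ge16$, and for $m=10,14$. The remaining values $m=7,8,12$ give types $B_3,D_4,D_6$. Together with type $A$ and $\mathrm{Sp}_4$, this is the list in Theorem C. ∎

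Finally we compute the signs in family (ii). Suppose $x\in\mathfrak{so}_l$ has only odd parts $p_i$. The value of its dominant cocharacter on a highest spin weight is half the sum of its positive weights on $\mathbb C^l$. This value is
$$s(x)=\sum_i\frac{p_i^2-1}{8},$$
and therefore $\sigma_x=\kappa^{s(x)}$.

For $k\le3$ the orbit is regular and the sign is $+1$. The next four cases are as follows.

| $k$ | $l$ | cuspidal orbit | $s$ | regular orbit | $s$ |
|---|---|---|---|---|---|
| 4 | 10 | $(7,3)$ | 7 | $(9,1)$ | 10 |
| 5 | 15 | $(9,5,1)$ | 13 | $(15)$ | 28 |
| 6 | 21 | $(11,7,3)$ | 22 | $(21)$ | 55 |
| 7 | 28 | $(13,9,5,1)$ | 34 | $(27,1)$ | 91 |

In each row the two values of $s$ have opposite parity. So $\sigma^L\sigma_x=\kappa$ and the sign is $-1$. Hence a datum of sign $-1$ exists for every $m\in\{10,15,21,28\}+4\mathbb Z_{\ge0}$.

This set contains every $m\ge28$, so the data with $k\ge8$ give no further values of $m$. This completes the proof of Theorem D. ∎

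## References

[BBD] A. Beilinson, J. Bernstein, P. Deligne, *Faisceaux pervers*, Astérisque 100 (1982).

[BL] J. Bernstein, V. Lunts, *Equivariant Sheaves and Functors*, Lecture Notes in Math. 1578, Springer, 1994.

[BLV] M. Brion, D. Luna, T. Vust, *Espaces homogènes sphériques*, Invent. Math. 84 (1986), 617–632.

[BM] W. Borho, R. MacPherson, *Partial resolutions of nilpotent varieties*, Astérisque 101–102 (1983), 23–74.

[CLS] D. Cox, J. Little, H. Schenck, *Toric Varieties*, Amer. Math. Soc., 2011.

[CM] D. Collingwood, W. McGovern, *Nilpotent Orbits in Semisimple Lie Algebras*, Van Nostrand Reinhold, 1993.

[DG] V. Drinfeld, D. Gaitsgory, *On a theorem of Braden*, Transform. Groups 19 (2014), 313–358.

[Fu1] B. Fu, *Symplectic resolutions for nilpotent orbits*, Invent. Math. 151 (2003), 167–186.

[Fu2] B. Fu, *On $\mathbb Q$-factorial terminalizations of nilpotent orbits*, J. Math. Pures Appl. 93 (2010).

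[Gr] W. Graham, *Toric varieties and a generalization of the Springer resolution*, in *Facets of Algebraic Geometry*, Cambridge Univ. Press, 2022; arXiv:1911.09601.

[GPR1] W. Graham, M. Precup, A. Russell, *A new approach to the generalized Springer correspondence*, Trans. Amer. Math. Soc. 376 (2023), 3891–3918.

[GPR2] W. Graham, M. Precup, A. Russell, *Lusztig sheaves, local systems, and the extended Springer resolution*, arXiv:2611.05629 (2026).

[Ko] J. Kollár, *Lectures on Resolution of Singularities*, Ann. of Math. Studies 166, Princeton, 2007.

[Lo] I. Losev, *Deformations of symplectic singularities and orbit method for semisimple Lie algebras*, Selecta Math. 28 (2022).

[LS] G. Lusztig, N. Spaltenstein, *On the generalized Springer correspondence for classical groups*, Adv. Stud. Pure Math. 6 (1985), 289–316.

[Lu] G. Lusztig, *Intersection cohomology complexes on a reductive group*, Invent. Math. 75 (1984), 205–272.

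[Ma] D. Matvieievskyi, *On the affinization of a nilpotent orbit cover*, arXiv:2003.09356.

[Na] Y. Namikawa, *Induced nilpotent orbits and birational geometry*, Adv. Math. 222 (2009).

[Ru] A. Russell, *Graham's variety and perverse sheaves on the nilpotent cone*, arXiv:1111.2343.

[Su] H. Sumihiro, *Equivariant completion*, J. Math. Kyoto Univ. 14 (1974), 1–28.
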